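\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fro}{{\rm F}}

\title{Optimal cost of evaluating the Kubo formula\\
for the ESR of nanoscale molecular magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many Hamiltonian--vector products are needed to compute
the thermally symmetrized correlation function that gives the electron
spin resonance (ESR) absorption. Let $W$ be the bandwidth, $T\le W$ the
temperature, $\tau\gg1/T$ the longest time, and $\eps$ the error. In the
worst case the double Chebyshev expansion method needs $W\tau/\eps^2$
products, and later low-rank methods need $W\tau/\eps$. We give a method
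that needs $\tau\sqrt{WT}+\sqrt{W\tau}/\eps$ products, up to logarithmic
factors. It assumes no energy gap and stores a fixed number of state
vectors. We also prove that both terms are necessary for every algorithm,
randomized and adaptive ones included, that sees the Hamiltonian only
through such products.
\end{abstract}

\noindent KEYWORDS: electron spin resonance, molecular magnets,
Kubo formula, random vectors

\bigskip

The molecular magnet ${\rm V}_{15}$ has three widely separated energy
scales. Its fifteen spins are coupled by exchange interactions of several
hundred kelvin. Its ESR is of interest at tens of kelvin and below. The
side peaks that reveal the Dzyaloshinsky--Moriya (DM) interaction have to
be resolved on a scale finer than the Zeeman energy of a few kelvin.
Machida, Iitaka, and Miyashita~\cite{MIM05,MIM12} computed this spectrum
in two ways. Their double Chebyshev expansion method (DCEM), which builds
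on Ref.~\cite{IE}, propagates Boltzmann-weighted random vectors. Their
subspace iteration method (SIM) keeps a few low levels and discards the
rest.

Random vectors remain the standard tool for such
calculations~\cite{FTLM,Ikeuchi,Jin}. When few levels are populated,
however, an error $\eps$ requires of order $\eps^{-2}$ vectors, and each
must be propagated for the full time $\tau$. The noise can be reduced by
treating low states exactly, as in low-mode averaging~\cite{LMA} and the
orthogonalized Lanczos method~\cite{Morita}. The Hutch++
estimator~\cite{Hutch} lowers the number of vectors to $\eps^{-1}$.
Weinberg~\cite{Weinberg} applied it to thermal dynamics, and Chen and
Hallman~\cite{CH} made its low-rank stage cheaper for traces of matrix
functions. The resulting cost $W\tau/\eps$, where $W$ is the bandwidth, is
the best general one that we know of for the Kubo formula. It is still the
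length of a run multiplied by $1/\eps$.

In this paper we show that this product can be avoided. We introduce
\textit{the compressed subspace Chebyshev method} (CSCM), in which a
subspace calculation cancels most of the noise of a Chebyshev calculation,
and we prove a lower bound that matches its cost up to logarithms. All
results are analytical.

The model that we have in mind is
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j
+\sum_{\langle i,j\rangle}\mathbf D_{ij}\cdot(\mathbf S_i\times\mathbf S_j)
-H_{\rm S}M^z ,
\label{hami}
\end{equation}
with $M^\alpha=\sum_iS_i^\alpha$, probed by $M=M^x/\|M^x\|$. We use only
the following properties. The dimension $N\ge2$ is a power of two, $H$ and
$M$ are Hermitian, and $\|M\|\le1$. After a shift, the levels of $H$ lie in
$[0,W]$ and the lowest one satisfies $E_1\le T$. We call such a pair
admissible. A Lanczos run of order $\sqrt{W/T}$ steps, up to a logarithm,
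finds the shift~\cite{KW}.

Put $\beta=1/T$, $Z=\Tr\re^{-\beta H}\ge1/\re$, and
$p_i=\re^{-\beta E_i}/Z$. We write $\|\cdot\|$ and $\|\cdot\|_\Fro$ for the
operator and Frobenius norms. As in reaction rate theory~\cite{MST}, we
divide the Boltzmann factor equally between the initial and final states:
\begin{equation}
G(t)=\frac{\Tr[K^\dagger MKM]}{Z}
=\sum_{i,j}\sqrt{p_ip_j}\,|M_{ij}|^2\re^{\ri(E_i-E_j)t},
\qquad K=\re^{-zH},\quad z=\frac\beta2+\ri t .
\label{G}
\end{equation}
This function is real and even. Since $\|K\|_\Fro^2=Z$, we have $|G|\le1$.
If $G(t)=\int S(\omega)\re^{-\ri\omega t}\rd\omega$, the Kubo formula reads
\begin{equation}
\chi''(\omega)=2\pi\sinh(\beta\omega/2)\,S(\omega).
\label{kubo}
\end{equation}
We assume $T\le W$, $\tau\ge\beta$, and $0<\eps\le1$, and define
\begin{equation}
\mathcal C=\tau\sqrt{WT}+\frac{\sqrt{W\tau}}{\eps},
\qquad \ell=\ln\frac{2NW\tau}{\eps}.
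\end{equation}
Arithmetic is exact, $\Av$ denotes the statistical average, and all
constants are absolute.

\medskip\noindent\textbf{Theorem 1.}
\textit{For every admissible pair, the CSCM returns $\hat G(t)$ with
$\Av|\hat G(t)-G(t)|^2\le\eps^2$ at each of the times
$t=0,\Delta t,\dots,\tau$, where $\Delta t=\tau/\lceil\ell\tau T\rceil$.
It uses $O(\ell^5\mathcal C)$ products of $H$ or $M$ with a vector.
Besides expansion coefficients and the output, it stores a fixed number of
state vectors and a fixed number of square matrices of order
$O(\ell^2\min\{\sqrt{\tau T}/\eps,\eps^{-2}\})$.}

\medskip\noindent\textbf{Theorem 2.}
\textit{There are constants $c_0,C_0>0$ with the following property. Let
$\tau T\ge C_0$ and $\eps\le1/40$. For some power of two
$N\le C_0(W\tau/\eps)^6$, and the known operator $M=\sigma^x\otimes1$, every
algorithm that accesses $H$ only through products with vectors, and
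estimates $G(\tau)$ with mean square error at most $\eps^2$ for all
admissible $H$, needs at least $c_0\mathcal C$ products in the worst case.}

\medskip
\textit{Compressed subspace Chebyshev method (CSCM)}. ---
The method has four steps, and we bound the error of each as we describe
it. It uses $k$ propagated random vectors and a subspace that covers at
most $r$ low levels, where
\begin{equation}
k=\left\lceil\frac1{\eps\sqrt{\tau T}}\right\rceil,\qquad
r=\left\lceil\frac{64^2}{\eps^2k}\right\rceil .
\label{kr}
\end{equation}
Below, $C_1$ is a sufficiently large constant.

The first step compresses the bandwidth from $W$ to about $T$. Polynomials
that magnify the bottom of a spectrum are known from quantum
algorithms~\cite{LC,ZS}, and we give an explicit one. Let
$\Lambda=C_1\ell T$, $m=\lceil C_1\ell\rceil$, and
$d=\max\{1,\lfloor\sqrt{W/2\Lambda}\rfloor\}$. With $E=W\sin^2\alpha$, define
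\begin{equation}
u(E)=\left(\frac{\sin d\alpha}{d\sin\alpha}\right)^4,\qquad
\varphi(E)=\int_0^E\bigl[1-(1-u(x))^m\bigr]\rd x .
\end{equation}
We have $\sqrt u=d^{-2}\sum_{i,j=1}^d\cos2(i-j)\alpha$, which is a
polynomial of degree $d-1$ in $E$. Hence $\varphi$ is a polynomial of degree
$O(\sqrt{\ell\beta W})$. On $[0,W]$ it is nondecreasing, and
$0\le\varphi(E)\le E$.

From $|\sin j\alpha|\le|j\sin\alpha|$ we get
$\sqrt u\ge1-(d^2-1)E/3W$. Thus $1-u\le1/3$ for $E\le\Lambda$, and there
$E-\varphi(E)\le3^{-m}\Lambda$. For $E>\Lambda$ it follows that
$\varphi(E)\ge2\Lambda/3$. Moreover $u\le(W/d^2E)^2\le(8\Lambda/E)^2$, so
\begin{equation}
\varphi(W)\le\int_0^\infty\min\{1,m(8\Lambda/x)^2\}\,\rd x
=16\sqrt m\,\Lambda\equiv W_{\rm c}/2 .
\end{equation}
Since $|z|\le2\tau$, replacing $H$ by $\varphi(H)$ changes $K$ by at most
$\delta_1=2\tau\Lambda3^{-m}+2\re^{-\beta\Lambda/3}$ in operator norm. The
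matrix $K/\|K\|_\Fro$ then changes by at most $2\sqrt{\re N}\delta_1$ in
Frobenius norm, and $G$ changes by at most
$4\sqrt{\re N}\delta_1\le\eps/4$. In the remaining steps $H$ stands for
$\varphi(H)$. Its levels lie in $[0,W_{\rm c}/2]$ with
$\beta W_{\rm c}=O(\ell^{3/2})$, and $Z\ge1/\re$ still holds.

The second step is a subspace iteration started from randomized Hadamard
vectors~\cite{Tropp}. Let $\Xi$ be a diagonal matrix of independent random
signs. Draw $s$ columns $w$ of the $\pm1$ Walsh--Hadamard matrix
independently and uniformly, and collect the vectors $\Xi w$ in an
$N\times s$ matrix $\Omega$. Here
\begin{equation}
s=\lceil8B\ln(2r/\gamma)\rceil=O(r\ell^2),\qquad
B=4r\ln(8rN/\gamma),\qquad \gamma=\eps^2/64 .
\end{equation}
Put $Y=\psi(H)\Omega$, where $\psi(E)=(1-E/W_{\rm c})^q$ and
$q=\lceil C_1\ell\beta W_{\rm c}\rceil=O(\ell^{5/2})$. Let $\Pi$ be the
orthogonal projector onto the range of $Y$.

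Define $E_*$ by $\re^{-\beta E_*}=\re Z/r$, and let $P$ project onto the
levels below $E_*$. These two objects occur only in the proof. We claim
that, with probability at least $1-\gamma$,
\begin{equation}
\|(1-\Pi)P\|\le\delta\equiv\sqrt{2N}\,\re^{-C_1\ell}.
\label{capture}
\end{equation}
We may assume $P\ne0$. Let the columns of $V$ be the orthonormal
eigenvectors with energy below $E_*+T$. They have $p_i>1/r$, so there are
fewer than $r$ of them. Apply Hoeffding's inequality to the real and
imaginary parts of every component of $x=V^\dagger\Xi w$. It shows that
$\|x\|^2\le B$ for all $N$ choices of $w$, except with probability
$\gamma/2$. For fixed $\Xi$, the average of $xx^\dagger$ over $w$ is the
identity.

The matrix Chernoff bound~\cite{Tropp} states the following. If independent
positive semidefinite matrices of order at most $r$ have norms at most $B$,
and their sum has mean $s\cdot1$, then the sum has an eigenvalue below $s/2$
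with probability at most $r\re^{-s/8B}$. Hence
$V^\dagger\Omega\Omega^\dagger V\ge s/2$, except with total probability
$\gamma$.

Let $v$ be a unit vector in the range of $P$, and let $E_P$ be the highest
level in that range. We can now solve
$V^\dagger\Omega y=V^\dagger\psi(H)^{-1}v$ with
$\|y\|\le\sqrt{2/s}/\psi(E_P)$. Then
$Yy-v=\psi(H)(1-VV^\dagger)\Omega y$. Every level $E$ outside $V$ has
$\psi(E)\le\re^{-qT/W_{\rm c}}\psi(E_P)$, and $\|\Omega\|\le\sqrt{Ns}$.
This proves Eq.~(\ref{capture}).

The third step forms the small matrices. Delete repeated columns of
$\Omega$, which does not change $\Pi$ and gives $Y$ full rank. Define
\begin{equation}
Q=Y(Y^\dagger Y)^{-1/2},\quad h=Q^\dagger HQ,\quad \mu=Q^\dagger MQ,\quad
\kappa=\re^{-zh},\quad \tilde K=Q\kappa Q^\dagger .
\end{equation}
Neither $Y$ nor $Q$ is stored. (That $Q$ can be left implicit was noted in
Ref.~\cite{Weinberg}.) We compute $\Omega^\dagger\psi(H)A\psi(H)\Omega$ for
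$A=1,H,M$ one column at a time. The final multiplication by
$\Omega^\dagger$ is a single fast Walsh--Hadamard transform.

Without a gap, the upper eigenvectors of $h$ need not be close to
eigenvectors of $H$. Nevertheless, Eq.~(\ref{capture}) implies
\begin{equation}
\|\tilde K\|_\Fro^2\le Z,\qquad \|K-\tilde K\|\le4\sqrt{Z/r}
\qquad(|t|\le\tau).
\label{key}
\end{equation}
The first bound is Cauchy's interlacing theorem. For the second, we treat
$P$ and $1-P$ separately. The matrix
$hQ^\dagger P-Q^\dagger PH=-Q^\dagger H(1-\Pi)P$ has norm at most
$W_{\rm c}\delta$. Since $h,H\ge0$, Duhamel's formula gives
$\|\kappa Q^\dagger P-Q^\dagger PK\|\le|z|W_{\rm c}\delta$. Therefore
\begin{equation}
\|(K-\tilde K)P\|\le(1+2\tau W_{\rm c})\delta .
\end{equation}
On the complement, $\|K(1-P)\|\le\re^{-\beta E_*/2}$. To bound
$\tilde K(1-P)$, put $\Theta=Q^\dagger(1-P)Q$, so that
\begin{equation}
h\Theta=Q^\dagger H(1-P)Q+Q^\dagger H(1-\Pi)PQ .
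\end{equation}
The first term is at least $E_*\Theta$, and the second has norm at most
$W_{\rm c}\delta$. For a unit vector $v$, the function
$g(x)=v^\dagger\re^{-xh}\Theta\re^{-xh}v$ thus obeys
$g'\le-2E_*g+2W_{\rm c}\delta$ for $x\ge0$. Integration up to $x=\beta/2$
gives
\begin{equation}
\|\tilde K(1-P)\|^2=\|\re^{-\beta h/2}\Theta\re^{-\beta h/2}\|
\le\re^{-\beta E_*}+\beta W_{\rm c}\delta
\end{equation}
if $E_*>0$, and this bound is trivial otherwise. The three pieces add up to
at most
$2\sqrt{\re Z/r}+(1+2\tau W_{\rm c})\delta+\sqrt{\beta W_{\rm c}\delta}$.
Since $2\sqrt\re<4$ and $Z\ge1/\re$, Eq.~(\ref{key}) follows for large
$C_1$.

The fourth step samples what the subspace misses. Take $k$ new vectors
$\Phi$ whose components are independent uniform phases. For each, compute
$a=Q^\dagger\Phi$ and $b=Q^\dagger M\Phi$ as in the third step. Obtain
$K\Phi$ and $KM\Phi$ by Chebyshev expansions of $\re^{-\beta H/2}$ and
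$\re^{-\ri H\Delta t}$, as in the DCEM. We estimate $X=ZG(t)$ by
\begin{equation}
\hat X=\Tr[\kappa^\dagger\mu\kappa\mu]
+\frac1k\sum_\Phi{\rm Re}\left[(K\Phi)^\dagger M(KM\Phi)
-(\kappa a)^\dagger\mu(\kappa b)\right].
\label{est}
\end{equation}
The same formula with $t=0$ and $M=1$ defines $\hat Z$. We output
$\hat G=\hat X/\hat Z$ if $|\hat X|<\hat Z$. Otherwise we output $+1$ if
$\hat X\ge0$ and $-1$ if $\hat X<0$.

The bracket in Eq.~(\ref{est}) equals $\Phi^\dagger R\Phi$, where
\begin{equation}
R=K^\dagger MKM-\tilde K^\dagger M\tilde KM
=(K-\tilde K)^\dagger MKM+\tilde K^\dagger M(K-\tilde K)M .
\label{R}
\end{equation}
Its mean is $\Tr R$, so $\hat X$ is unbiased. Its variance is
$\sum_{i\ne j}|R_{ij}|^2\le\|R\|_\Fro^2$, and Eq.~(\ref{key}) gives
$\|R\|_\Fro\le8Z/\sqrt r$. The symmetric form (\ref{G}) is essential here.
Each propagator carries a Boltzmann factor, so both can be approximated in
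the low-energy subspace, and no vector of that subspace is ever propagated.

In every case of the definition of $\hat G$,
\begin{equation}
Z|\hat G-G|\le|\hat X-X|+|\hat Z-Z| .
\label{ratio}
\end{equation}
Indeed, $Z(\hat G-G)=\hat G(Z-\hat Z)+\hat X-X$ in the first case. If
$\hat G=\pm1$, then $0\le Z\mp X\le(Z-\hat Z)\pm(\hat X-X)$. When
Eq.~(\ref{capture}) holds, the root mean square sampling error is therefore
at most
\begin{equation}
16/\sqrt{rk}\le\eps/4 .
\label{rk}
\end{equation}
Failure of Eq.~(\ref{capture}) adds at most $2\sqrt\gamma=\eps/4$. We
truncate the Chebyshev series at order $O(\ell^{3/2})$ for the Boltzmann
factor and at order $O(\ell)$ for a time step, where
$W_{\rm c}\Delta t=O(\sqrt\ell)$. Each operator then has error at most
$\re^{-C_1\ell}$. As $\|\Phi\|^2=N$ and there are $O(\ell\tau T)$ steps,
this adds less than $\eps/4$ through Eq.~(\ref{ratio}). Together with the
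first step, the total error is at most $\eps$.

The small matrices take $O(sq)=O(r\ell^{9/2})$ products with $\varphi(H)$
or $M$, and the fourth step takes $O(k\tau T\ell^{5/2})$. Multiplying by the
degree of $\varphi$, we obtain
\begin{equation}
O\bigl(\ell^5\sqrt{\beta W}\,(r+k\tau T)\bigr)=O(\ell^5\mathcal C)
\label{cost}
\end{equation}
products with the original operators. All polynomials are applied by short
recurrences, which need a fixed number of vectors. This proves Theorem~1.

The remaining arithmetic is $O(N)$ per product, apart from work on the
small matrices and coefficients, which depends on $N$ only through $\ell$.
Equations (\ref{rk}) and (\ref{cost}) explain the gain. The error depends
only on $rk$, while a subspace vector is cheaper than a propagated vector by
the factor $\tau T$. Table~\ref{t1} compares the methods. Even if the
low-rank method is given the benefit of our first step, the CSCM is faster
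by the factor $\min\{1/\eps,\sqrt{\tau T}\}$, up to logarithms.

\begin{table}[t]
\centering
\caption{Worst-case costs, without constant and logarithmic factors.}
\label{t1}
\medskip
\begin{tabular}{lcc}
\hline
 & Products & Stored state vectors\\
\hline
DCEM~\cite{MIM05} & $W\tau/\eps^2$ & $1$\\
Low-rank typicality~\cite{Hutch,Weinberg} & $W\tau/\eps$ & $1/\eps$\\
The same with compression & $\tau\sqrt{WT}/\eps$ & $1/\eps$\\
CSCM (Theorem 1) & $\tau\sqrt{WT}+\sqrt{W\tau}/\eps$ & $1$\\
Lower bound (Theorem 2) & $\tau\sqrt{WT}+\sqrt{W\tau}/\eps$ & any number\\
\hline
\end{tabular}
\end{table}

\medskip
\textit{Lower bound on the cost}. ---
We now prove Theorem~2. Take $H=A\oplus2A$, where $0\le A\le W/2$ and $A$
has a zero eigenvalue, and let $M$ exchange the two blocks. This pair is
admissible, and $ZG(\tau)=\Tr F(A)$ and $Z=\Tr f(A)$, with
\begin{equation}
F(E)=2\re^{-3\beta E/2}\cos\tau E,\qquad f(E)=\re^{-\beta E}+\re^{-2\beta E}.
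\end{equation}
We also regard $F$ and $f$ as functions of an angle through
$E=(W/2)\sin^2(\theta/2)$, and a prime denotes $\rd/\rd\theta$. Put
$\lambda=\sqrt{\beta W}$ and $L=\tau\sqrt{WT}=\lambda\tau T$. The letters
$c$ and $C$ denote positive constants that may change from line to line.

We begin with the term $\sqrt{W\tau}/\eps$. It is known that the unqueried
part of an invariant random matrix stays random~\cite{BHSW,DEM}. The
following lemma shows that this part keeps the fluctuation of a rapidly
oscillating trace. For a smooth real function
$F=\sum_jF_j\re^{\ri j\theta}$, write $F(U)=\sum_jF_jU^j$ and
$\sigma_m(F)=\sum_j|j|^m|F_j|^2$.

\medskip\noindent\textbf{Lemma.}
\textit{Let $U$ be a Haar unitary matrix of order $n$, let $F$ be
nonconstant, and put $\xi=\Tr F(U)$. Any estimate $\hat\xi$ based on at most
$n/4$ adaptive products with $U$ or $U^\dagger$ satisfies}
\begin{equation}
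\Av(\hat\xi-\xi)^2\ge\frac{\sigma_2^2}{8(\sigma_3+\sigma_4/n)} .
\label{lemma}
\end{equation}

\noindent\textit{Proof.}
Fix the random numbers of the algorithm. Let $\Pi$ now project onto the
span of the vectors sent to $U$ and the vectors returned by $U^\dagger$, and
put $\bar\Pi=1-\Pi$. Then $U\Pi$ is known and $\Tr\Pi\le n/4$. Given the
record of queries and answers, $U\bar\Pi$ is a uniform isometry from the
range of $\bar\Pi$ onto the orthogonal complement of the range of $U\Pi$.
This follows by induction, because a uniform isometry, conditioned on the
image or preimage of one vector, is uniform on the complement.

In particular, the conditional law is invariant under
$U\to U\Pi+\re^{\ri\alpha}U\bar\Pi$. For $j\ge1$, averaging over $\alpha$
turns both $U^j$ and $U^j\Pi$ into $(U\Pi)^j$. Hence
$\Av\Tr[U^j\Pi]=\Av\Tr U^j=0$, and the same holds for $j\le-1$ by
conjugation. Expanding $F'^2$ in a Fourier series, we find
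\begin{equation}
\Av\|F'(U)\Pi\|_\Fro^2=\sigma_2\,\Av\Tr\Pi\le n\sigma_2/4,\qquad
\Av\|F'(U)\|_\Fro^2=n\sigma_2 .
\end{equation}
In other words, no strategy can on average concentrate its queries in one
part of the spectrum.

Let $\{B_a\}$ be a Frobenius-orthonormal basis of the Hermitian matrices
supported on the range of $\bar\Pi$. Let $\partial_a$ be the derivative
along $U\re^{\ri xB_a}$ at $x=0$, and put
$\bar{\mathcal L}=-\sum_a\partial_a^2$. We have
$\partial_a\xi=\Tr[F'(U)B_a]$. Given the record, $\hat\xi$ is constant and we
may integrate by parts. Thus
\begin{equation}
\Av[(\xi-\hat\xi)\bar{\mathcal L}\xi]
=\Av\|\bar\Pi F'(U)\bar\Pi\|_\Fro^2
\ge\Av\|F'(U)\|_\Fro^2-2\Av\|F'(U)\Pi\|_\Fro^2\ge n\sigma_2/2 .
\label{grad}
\end{equation}
The Casimir operator $\bar{\mathcal L}$ commutes with every $\partial_b$.
Two integrations by parts therefore give
$\Av(\bar{\mathcal L}\xi)^2=\Av\sum_{a,b}(\partial_a\partial_b\xi)^2$. This
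sum can only grow when the basis is extended to all Hermitian matrices, and
the extended sum does not depend on the basis. By the same identity on the
whole group, $\Av(\bar{\mathcal L}\xi)^2\le\Av(\mathcal L\xi)^2$, where
$\mathcal L$ is the Casimir operator of ${\rm U}(n)$.

For $j\ge1$, $\Tr U^j$ is a signed sum of $\min\{j,n\}$ distinct irreducible
characters, labeled by partitions $(j_1,j_2,\dots)$ of $j$~\cite{DE}. The
characters are orthonormal, and the eigenvalue of $\mathcal L$ on such a
character is $\sum_ij_i(j_i+n+1-2i)\le j(n+j)$. Different powers of $U$,
positive or negative, contribute orthogonally. Hence
\begin{equation}
\Av(\mathcal L\xi)^2\le\sum_j\min\{|j|,n\}\,j^2(n+|j|)^2|F_j|^2
\le2n^2\sigma_3+2n\sigma_4 .
\end{equation}
The Cauchy--Schwarz inequality applied to Eq.~(\ref{grad}) gives
Eq.~(\ref{lemma}). \hfill$\square$

\medskip
We apply the lemma to $A=0\oplus(W/8)(2-U-U^\dagger)$, where $U$ has order
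$n=N/2-1$. One product with $H$ takes four products with $U$ or $U^\dagger$.
For $|\theta|\le\pi$ we have $E'^2=E(W/2-E)$, $|E''|\le W/4$, and
$E\ge W\theta^2/2\pi^2$. It follows that
\begin{equation}
|F'|\le CL\re^{-\beta E},\quad |F''|\le CL^2\re^{-\beta E},\quad
|f'|\le C\lambda\re^{-\beta E/2},\quad
\int_{-\pi}^{\pi}\re^{-\beta E}\rd\theta\le C/\lambda .
\label{deriv}
\end{equation}
With $\sigma_3^2\le\sigma_2\sigma_4$, these bounds give
$\sigma_m(F)\le CL^m/\lambda$ for $m=2,3,4$. If $\tau T\ge16\pi$, the interval
$[T/8,T/4]$ contains a full period of $\cos\tau E$, so
\begin{equation}
\sigma_2(F)\ge\frac1\pi\int_{T/8}^{T/4}
\left(\frac{\rd F}{\rd E}\right)^2\sqrt{E(W/2-E)}\,\rd E
\ge cL^2/\lambda .
\end{equation}
For $n\ge L$, the right-hand side of Eq.~(\ref{lemma}) is thus at least
$cL/\lambda=c\tau T$.

The partition function fluctuates much less. By the character expansion
and Eq.~(\ref{deriv}), its variance is at most
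$\sigma_1(f)\le\sqrt{\sigma_0(f)\sigma_2(f)}\le C$, and its mean is
$\bar Z\le Cn/\lambda$. Suppose that an algorithm reaches the error $\eps$
with at most $n/16$ products. Since $ZG(\tau)=2+\xi$, the estimate
$\hat\xi=\bar Z\hat G-2$ has the error
$\bar Z(\hat G-G)+G(\bar Z-Z)$. The lemma then gives
\begin{equation}
c\sqrt{\tau T}\le C\eps n/\lambda+C .
\end{equation}
For large $C_0$ this forces $n\ge n_*\equiv c_1\sqrt{W\tau}/\eps$, with a
constant $c_1>0$. If $n_*\ge4L$, we can choose $N$ so that
$n_*/4\le n<n_*$. More than $n_*/64\ge c\,\mathcal C$ products are then
necessary, and Theorem~2 holds in this case.

If $n_*<4L$, then $\mathcal C\le CL$, and it is enough to show that $cL$
products are necessary. For this we follow the moment-matching argument of
Chewi et al.~\cite{Chewi}, developed further in Refs.~\cite{DEM,Musco}, and
adapt it to the ratio $G$. We use two results stated in Ref.~\cite{Chewi}.

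(i) Let $A$ be a real diagonal matrix of order $n>\nu^2$, conjugated by a
Haar orthogonal matrix. The output of any adaptive algorithm that makes
$\nu$ real products with $A$ can be simulated in distribution, without
knowing the spectrum, from the vectors $A^jz_i$ ($0\le j\le\nu$,
$1\le i\le\nu$). Here the $z_i$ are independent standard Gaussian vectors.

(ii) A real Wishart matrix of order $\nu$ with $n'$ degrees of freedom is
within total variation distance $O(\nu^{3/2}/\sqrt{n'})$ of
$n'\cdot1+\sqrt{n'}\,\Gamma$. Here $\Gamma$ is symmetric with independent
centered Gaussian entries, of variance $2$ on the diagonal and $1$ above it.

Put $\nu=\lfloor L/110\rfloor$. No polynomial of degree at most $4\nu$ is
within $1/2$ of $F$ on $[0,W/2]$. Such a polynomial would be bounded by
$5/2$, so by Bernstein's inequality its slope on $[T/8,T/4]$ would be at
most $57\nu/\sqrt{WT}$. It would then change by less than $1.63$ over a
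length $\pi/\tau$. Between two consecutive extrema of $\cos\tau E$ in that
interval, however, it must change by at least $4\re^{-3/8}-1>1.74$.

By Chebyshev's alternation theorem, there are therefore two probability
distributions $w^\pm$ on $4\nu+2$ points of $[0,W/2]$ whose moments agree up
to order $4\nu$, and for which the mean of $F$ under $w^+$ exceeds that
under $w^-$ by at least $1$. Jackson's theorem and Eq.~(\ref{deriv})
approximate $f$ by a polynomial of degree $4\nu$ within
$C\lambda/\nu\le C/\tau T$. For large $C_0$, the two means of $f$ thus differ
by at most $1/10$.

Add the point $0$, call the resulting points $x_a$, and let $w^0$ be uniform
on them. Let $A^\pm$ be Haar-rotated real matrices of order $n=N/2$ in which
$x_a$ has multiplicity $n(w^\pm_a+w^0_a)/2$, rounded up or down so that the
total is $n$. Their values $G^\pm$ of $G(\tau)$ satisfy
\begin{equation}
Z^+(G^+-G^-)=\Tr F(A^+)-\Tr F(A^-)-G^-(Z^+-Z^-)\ge0.45\,n-O(\nu).
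\end{equation}
As $Z^+\le2n$, we get $G^+-G^-\ge1/5$ for $n\ge C\nu$. An algorithm with
$\eps\le1/40$ therefore identifies the sign with probability at least
$15/16$.

On the other hand, the law of the vectors in (i) is rotation invariant, so
it is determined by the law of their inner products. These are the entries
of $\sum_ax_a^j\mathcal W_a$ for $j\le2\nu$. The $\mathcal W_a$ are
independent Wishart matrices whose degrees of freedom $n_a\ge cn/\nu$ are
the multiplicities. Replace each $\mathcal W_a$ by the Gaussian matrix in
(ii). Then replace $n_a$ by its unrounded value, which moves that Gaussian
law by $O(\nu/\sqrt{n_a})$. The total variation changes by
$O(\nu^3/\sqrt n)$ in all.

The sums are now jointly Gaussian. Their means and covariances involve only
moments of order at most $4\nu$, so they are the same for both signs. If $n$
is a sufficiently large constant times $\nu^6$, then $\nu$ real products
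cannot identify the sign with probability $15/16$. One complex product with
$H$ takes four real products with $A$, so more than $\nu/4$ are necessary.
This completes the proof of Theorem~2.

\medskip
\textit{Intensity and absorption curve}. ---
We return to the model (\ref{hami}). For a microwave amplitude $H_{\rm R}$,
the standard first-moment sum rule gives the integrated intensity
\begin{align}
I(T)&=\frac{\pi H_{\rm R}^2}{4}\bigl\langle[M^x,[H,M^x]]\bigr\rangle
\nonumber\\
&=\frac{\pi H_{\rm R}^2}{4}\Bigl\langle H_{\rm S}M^z
-\sum_{\langle i,j\rangle}\sum_{\alpha=y,z}
D_{ij}^\alpha(\mathbf S_i\times\mathbf S_j)^\alpha\Bigr\rangle .
\end{align}
This is a static average. Our error bounds are unchanged if, at $t=0$, the
first $M$ in Eq.~(\ref{G}) is replaced by the normalized observable and the
second by $1$. With $r=k=\lceil64/\eps\rceil$ and $\tau=\beta$, the
intensity is obtained within $\eps$ times the norm of the observable from
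$O(\ell^5\sqrt{\beta W}/\eps)$ products, with no real-time evolution.

For the absorption curve, let a subscript $\eta\le T$ denote convolution
with a normalized Gaussian of variance $\eta^2$. Completing the square in
Eq.~(\ref{kubo}) gives
\begin{equation}
\chi''_\eta(\omega)=\pi\re^{\beta^2\eta^2/8}\left[
\re^{\beta\omega/2}S_\eta(\omega+\beta\eta^2/2)
-\re^{-\beta\omega/2}S_\eta(\omega-\beta\eta^2/2)\right].
\label{broad}
\end{equation}
Choose $\tau=\eta^{-1}\sqrt{2\ln(\re/\eps)}$ and estimate $S_\eta$ by
\begin{equation}
\hat S_\eta(\omega)=\frac{\Delta t}{2\pi}\sum_{t=j\Delta t,\ |t|\le\tau}
\hat G(|t|)\,\re^{\ri\omega t-\eta^2t^2/2}.
\end{equation}
The errors of $\hat G$ and the omitted tail each contribute $O(\eps/\eta)$.
By Poisson summation, the infinite sum with the exact $G$ equals
$\sum_jS_\eta(\omega+2\pi j/\Delta t)$. From
$\int\re^{\pm\beta\omega/2}S\,\rd\omega=\langle M^2\rangle\le1$ we get
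$S_\eta(\omega)\le C\eta^{-1}\re^{-\beta|\omega|/2}$. Since
$\Delta t\le\beta/\ell$, the terms with $j\ne0$ also contribute
$O(\eps/\eta)$ for $|\omega|\le\pi/\Delta t$.

One run of the CSCM therefore yields $\chi''_\eta(\omega)$ at every
$|\omega|\le\ell T$, with root mean square error
$O(\eps\,\re^{\beta|\omega|/2}/\eta)$. Up to logarithms, its cost is
$\sqrt{WT}/\eta+\sqrt{W/\eta}\,/\eps$. The curves of Ref.~\cite{MIM05} have
$\omega\simeq5$~K and $T=32$~K or $64$~K, where the exponential factor is
close to one. For $\omega\gg T$, the value of $\eps$ must be reduced by this
factor.

The estimator (\ref{est}) can also be used directly with the eight lowest
eigenvectors of ${\rm V}_{15}$ as the columns of $Q$. Then
$\|K-\tilde K\|=\sqrt{Zp_9}$, and Eqs.~(\ref{R}) and (\ref{ratio}) bound the
root mean square sampling error by
\begin{equation}
4\sqrt{p_9/k}\le4\,\re^{-(E_9-E_1)/2T}/\sqrt k .
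\end{equation}
The noise is exponentially small at low temperatures. Unlike the
eight-level SIM, the estimate converges to the exact value at every
temperature as $k$ grows.

Two limitations should be stated. First, Theorem~1 is an asymptotic result
in exact arithmetic. We have not optimized its constants or logarithms, and
we claim no timing for a particular molecule. We bound the condition number
of $Y^\dagger Y$ only by $4^q$, so the low-memory form may need extended
precision. Second, Theorem~2 concerns $G(\tau)$ for general admissible
matrices. It does not exclude faster methods that use the few-body form of
Eq.~(\ref{hami}), or that seek a single frequency only.

In summary, the worst-case number of Hamiltonian--vector products needed for
the symmetrized Kubo correlation function is
$\tau\sqrt{WT}+\sqrt{W\tau}/\eps$ up to logarithms, and this cost can be
reached with a fixed number of state vectors.

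\end{document}
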